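# Rationally connected manifolds with non-simple tangent bundle

Claude

*Autonomous unpublished manuscript*

## Introduction

The holomorphic endomorphisms of the tangent bundle of a compact complex manifold $X$ form a finite-dimensional algebra $\mathrm{End}(T_X)$. When $X$ is Kähler–Einstein they are all parallel [K]. The algebra is then semisimple, and its idempotents come from product decompositions of the universal covering. Beauville conjectured that the second assertion holds on any compact Kähler manifold, provided the summands are integrable [B]. This has recently been proved [O1]. If $X$ is rationally connected, integrability is automatic [O2] and $X$ itself is a product [H1]; the Fano case was obtained earlier in [H2].

This accounts for the idempotents. Semisimplicity, on the other hand, already fails for the ruled surface $\mathbf F_2$. The purpose of this note is to describe the nilpotent elements when $X$ is rationally connected. The proof leads us to treat at the same time all homomorphisms $T_X^{\otimes k}\to T_X$ with $k\ge 2$; these vanish on a Kähler–Einstein Fano manifold. We will prove:

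*a*) if $X$ carries a non-zero tensor of either kind, it contains a *cylinder*, that is, a non-empty Zariski open subset of the form $U\times\mathbf A^1$;

*b*) all these tensors take their values in the relative tangent sheaf of one canonical rational fibration $X\dashrightarrow Y$, birational to a projection $Y\times\mathbf A^d\to Y$;

*c*) consequently, a rationally connected variety is birational to a non-trivial product if and only if one of its smooth projective models has a non-simple tangent bundle.

Statement *a*) is an analogue for tensors of the classical fact that a non-trivial action of a connected linear group forces a variety to be ruled [M]. Nilpotent endomorphisms on surfaces are studied in [C-F]. In higher dimension, the known simplicity results rest on stability, or on the minimal rational tangents spanning $T_X$ [Ho]. We assume neither, and the Picard number is arbitrary.

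The tangent bundle of a Fano manifold of Picard number one need not be stable [Ka], but it is conjectured to be simple [Ho]. Statement *a*) proves this for those which contain no cylinder. We do not settle the cylindrical case; example 2.3 shows one of its difficulties.

The proof has three steps. A Nijenhuis-type bracket shows that the tensors of maximal order produce commuting vector fields (§3). Rational curves force the flows of these fields to be rational (§4). Finally, a computation of divergence shows that the orbits fill a cylinder (§5). The idea of solving a Cauchy problem along a rational curve, and proving that the solution is rational, is taken from [O2], where it is applied to a projector.

## 1. Cylinders

We work over $\mathbf C$. A *tensor of order* $k$ on $X$ will mean a homomorphism $T_X^{\otimes k}\to T_X$.

**Theorem A.** *Let $X$ be a rationally connected projective manifold. Assume that $T_X$ has a non-zero nilpotent endomorphism, or that $X$ carries a non-zero tensor of order $\ge 2$. Then $X$ contains a cylinder; in particular, it is birationally ruled.*

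The proof is given in §5. To draw its consequences we use the following result ([O2], Theorem 1.1, with [H1], Theorem 1.4): on a rationally connected projective manifold, every decomposition $T_X=E_1\oplus E_2$ is induced by an isomorphism $X\cong X_1\times X_2$. Theorems A and B do not depend on it.

**Corollary 1.1.** *A rationally connected projective manifold $X$ which contains no cylinder is a product $X_1\times\dots\times X_m$ of manifolds with simple tangent bundle, and $\mathrm{End}(T_X)=\mathbf C^m$.*

*Proof*: The algebra $\mathrm{End}(T_X)$ has no non-zero nilpotent element, hence is isomorphic to $\mathbf C^m$. If $m>1$, a non-trivial idempotent gives a decomposition $X=X'\times X''$. The factors are rationally connected and contain no cylinder. Since they have no holomorphic 1-form, $\mathrm{End}(T_X)=\mathrm{End}(T_{X'})\times\mathrm{End}(T_{X''})$. We conclude by induction. ∎

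**Corollary 1.2.** *Let $Z$ be a rationally connected variety of dimension $\geq 2$.*

a) *$Z$ is birationally ruled if and only if the tangent bundle of some smooth projective model of $Z$ has a non-zero nilpotent endomorphism.*

b) *$Z$ is birational to a product of two varieties of positive dimension if and only if the tangent bundle of some smooth projective model of $Z$ is not simple.*

*Proof*: The "if" parts follow from Theorem A and Corollary 1.1. The converse is given by example 2.1 in case a), and by a product of smooth models in case b). ∎

For instance, a rationally connected threefold with non-simple tangent bundle is rational, since rationally connected curves and surfaces are rational.

## 2. Examples

(2.1) *Compactified vector bundles*

Let $E$ be a vector bundle on a projective manifold $Y$ of positive dimension. Let $p:X\to Y$ be the bundle of lines in $E\oplus\mathcal O_Y$, which compactifies the total space of $E$. Translations along the fibres define an injective homomorphism $p^*E\to T_{X/Y}$. Any $\alpha:T_Y^{\otimes k}\to E$ thus gives a tensor
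$$T_X^{\otimes k}\longrightarrow p^*T_Y^{\otimes k}\xrightarrow{\ \alpha\ }p^*E\longrightarrow T_X\ .$$
For $k=1$ it has square zero. If $E=H^{\oplus d}$ with $H$ sufficiently ample, the images of these endomorphisms span $T_{X/Y}$ generically. So every birational type $Y\times\mathbf A^d$ occurs.

For $Y=\mathbf P^1$ we get the surfaces $\mathbf F_e$, $e\ge2$. For $Y=\mathbf P^2$, $E=\mathcal O(2)$ and $\alpha=x\,dy-y\,dx$ we get a Fano threefold.

(2.2) *Manifolds which are not rationally connected*

Let $C$ be a curve with a non-zero 1-form $\alpha$, and $E$ an elliptic curve with a non-zero vector field $v$. Then $\alpha\otimes v$ is a nilpotent endomorphism of $T_{C\times E}$, although $C\times E$ contains no rational curve. Other elliptic surfaces with this property are given in [C-F].

(2.3) *A cone*

Let $Y$ be the variety of lines on a smooth quadric of dimension $\ge5$. Its contact form is a section of $\Omega^1_Y(1)$, where $\mathcal O_Y(1)$ generates $\mathrm{Pic}(Y)$. The projective cone over $Y$ is a locally factorial Fano variety of Picard number one, with a single singular point, which is terminal. Its smooth locus is the total space of $\mathcal O_Y(1)$, so by 2.1 its tangent sheaf is not simple. A proof of the simplicity conjecture must therefore use smoothness at every point.

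## 3. The canonical fibration

**Theorem B.** *Let $X$ be a rationally connected projective manifold of positive dimension. There is a canonical dominant rational map $X\dashrightarrow Y$, with $\dim Y>0$, such that:*

a) *the field $\mathbf C(X)$ is a purely transcendental extension of $\mathbf C(Y)$;*

b) *every nilpotent endomorphism of $T_X$, and every tensor of order $\ge2$ on $X$, takes its values in $T_{X/Y}$.*

(3.1) We will construct $T_{X/Y}$ as the last term of an increasing sequence of foliations. We fix an irreducible open subset $M\subset\mathrm{Hom}(\mathbf P^1,X)$ consisting of very free curves, that is, of maps $\gamma$ with $\gamma^*T_X$ ample. It is smooth. A general $\gamma\in M$ meets any given dense Zariski open subset of $X$, and avoids any given closed subset of codimension $\ge2$ ([Ko], II.3.7 and IV.3.7).

Let $F\subsetneq T_X$ be a foliation, that is, a saturated subsheaf stable under the bracket. It is a sub-bundle on an open set $X_F$ whose complement has codimension $\ge2$. Put $N=T_X/F$. Locally on $X_F$, the foliation is defined by a submersion onto a manifold $V$, which we call a *local quotient*, and $N$ is the pull back of $T_V$.

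A *transverse tensor of order* $k$ is a homomorphism $N^{\otimes k}\to N$ on $X_F$ which is locally the pull back of a tensor on a local quotient. Such homomorphisms extend to sections of a reflexive sheaf on $X$. They are therefore algebraic, and form a finite-dimensional space $\mathfrak t_k(F)$.

For general $\gamma\in M$ the bundle $\gamma^*N$ is ample, of some fixed degree $a$, so its direct summands of rank one have degree between $1$ and $a$. Hence $\mathfrak t_k(F)=0$ *for* $k>a$.

The next lemma is a variant of Lemma 3.1 of [B].

**Lemma 3.2.** *The nilpotent elements of the algebra $\mathfrak t_1(F)$ form a nilpotent ideal.*

*Proof*: It suffices to prove that the quotient of $\mathfrak t_1(F)$ by its radical is commutative. If it is not, it has a matrix factor of size $\ge2$. Lifting matrix units, we get a decomposition $N=E_1\oplus E_2\oplus E_3$ with $E_1\ne0$, and an isomorphism $u:E_1\to E_2$, such that $u$ and the projectors $p_i$ are transverse tensors. On a local quotient, put for $\eta$ in $E_1$
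$$\nabla_\xi\eta=p_1[\xi,\eta]\quad(\xi\in E_2\oplus E_3),\qquad \nabla_\xi\eta=u^{-1}p_2[\xi,u\eta]\quad(\xi\in E_1)\ .$$
This is a holomorphic connection. Being canonical, it defines a holomorphic connection on $E_1$ over $X_F$. Thus $\gamma^*E_1$ has degree $0$ for general $\gamma\in M$. This is impossible, since it is a quotient of $\gamma^*T_X$. ∎

(3.3) Let $\mathfrak p_1(F)$ be this ideal. Put $\mathfrak p_k(F)=\mathfrak t_k(F)$ for $k\ge2$, and $\mathfrak p(F)=\bigoplus_{k\geq 1}\mathfrak p_k(F)$.

Assume $\mathfrak p(F)\ne0$, and let $k$ be the largest integer with $\mathfrak p_k(F)\neq0$. Denote by $B\circ_iC$ the tensor obtained by inserting $C$ as the $i$-th argument of $B$. Let $\mathfrak z$ be the space of those $B\in\mathfrak p_k(F)$ such that
$$A\circ B=0\quad\text{and}\quad B\circ_iA=0\qquad\text{for all }A\in\mathfrak p_1(F),\ 1\le i\le k\ .$$
These $k+1$ actions of the nilpotent algebra $\mathfrak p_1(F)$ commute with each other, so $\mathfrak z\ne0$.

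*For $B\in\mathfrak z$ and $C\in\mathfrak p_l(F)$, all the tensors $B\circ_iC$ and $C\circ_jB$ are zero.* For $l=1$ this is the definition of $\mathfrak z$. For $l\ge2$ they have order $k+l-1>k$.

Let $I\subset N$ be the saturated subsheaf generated by the images of the elements of $\mathfrak z$, and $F'\subset T_X$ its inverse image. Every element of $\mathfrak p(F)$ vanishes as soon as one of its arguments lies in $I$. In particular $I\neq N$, so that
$$F\subsetneq F'\subsetneq T_X\ .$$

On a local quotient, $I$ defines a distribution, which we still denote by $I$. We say that a vector field $\xi$ on the local quotient is *basic* if $[\xi,I]\subset I$.

**Proposition 3.4.** a) *$F'$ is a foliation.*

b) *The vector fields $B(\xi_1,\dots,\xi_k)$, with $B\in\mathfrak z$ and the $\xi_i$ basic, commute with each other.*

c) *Every element of $\mathfrak p(F)$ induces on $N/I$ an element of $\mathfrak p(F')$.*

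*Proof*: Let $B\in\mathfrak z$ and $C\in\mathfrak p_l(F)$. For vector fields $\xi=(\xi_1,\dots,\xi_k)$ and $\eta=(\eta_1,\dots,\eta_l)$ on a local quotient, put
$$\{B,C\}(\xi,\eta)=[B(\xi),C(\eta)]-\sum_jC(\dots,[B(\xi),\eta_j],\dots)-\sum_iB(\dots,[\xi_i,C(\eta)],\dots)\ .$$
The first term and the first sum together make up the Lie derivative $(\mathcal L_{B(\xi)}C)(\eta)$, which is $\mathcal O$-linear in each $\eta_j$. If we multiply $\eta_j$ by a function $h$, the second sum is multiplied by $h$, up to the terms $\xi_i(h)\,B(\dots,C(\eta),\dots)$. These vanish by 3.3. So the expression is $\mathcal O$-linear in the $\eta_j$. It changes sign when $(B,\xi)$ and $(C,\eta)$ are exchanged, hence it is also $\mathcal O$-linear in the $\xi_i$.

Thus $\{B,C\}$ is a transverse tensor of order $k+l>k$, and must be zero:
$$[B(\xi),C(\eta)]=\sum_jC(\dots,[B(\xi),\eta_j],\dots)+\sum_iB(\dots,[\xi_i,C(\eta)],\dots)\ .\tag{$*$}$$

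It is enough to check our assertions near a general point, where $I$ is a sub-bundle spanned by the fields $B(\xi)$.

For $C\in\mathfrak z$ the right-hand side of $(*)$ lies in $I$, which gives a). If moreover $\xi$ and $\eta$ are basic, every term on the right has an argument in $I$, hence vanishes; this gives b).

Finally let $C$ be arbitrary and $\eta$ basic. The first sum vanishes and the second lies in $I$, so $[B(\xi),C(\eta)]\in I$ for all $B$ and $\xi$. This means that $C(\eta)$ is basic. Since $C$ vanishes when one argument is in $I$, it comes modulo $I$ from a tensor on a local quotient of $F'$. That tensor is nilpotent if $C$ is, which gives c). ∎

(3.5) We will say that $F$ is *positive* if $\gamma^*F$ is ample for general $\gamma\in M$; this includes the case $F=0$.

*If $F$ is positive, so is $F'$.* Indeed $\gamma^*I$ receives a generically surjective homomorphism from the ample bundle $\mathfrak z\otimes\gamma^*N^{\otimes k}$, hence is ample; and $\gamma^*F'$ is an extension of $\gamma^*I$ by $\gamma^*F$.

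We will use the algebraicity theorem of Bogomolov and McQuillan ([B-M]; [K-S-T], Theorem 1): if a foliation is regular along a complete curve and its restriction to that curve is ample, the leaves meeting the curve are algebraic. The general leaf of a positive foliation $F$ is therefore algebraic. Thus $F=T_{X/Y}$ for a dominant rational map $f:X\dashrightarrow Y$, where $\mathbf C(Y)$ is the field of rational functions killed by $F$. A transverse tensor is then the pull back of a rational tensor on $Y$.

## 4. Rationality of the flows

(4.1) We keep the notation of 3.3, and assume that $F$ is positive. The foliations $F$ and $F'$ give dominant rational maps
$$X\overset{f}{\dashrightarrow}Y\overset{q}{\dashrightarrow}Y'\ .$$
Fix $B\in\mathfrak z$. After shrinking, we may assume that $q$ is a smooth morphism of smooth affine varieties, and that $B$ is a regular tensor on $Y$.

The tensor $B$ takes its values in $T_{Y/Y'}$, and vanishes when one argument lies in $T_{Y/Y'}$. So a $k$-tuple $e=(e_1,\dots,e_k)$ of tangent vectors at a point $y'\in Y'$ defines a vector field $w_e=B(e)$ on the fibre $q^{-1}(y')$. In the same way, rational vector fields $\xi_1,\dots,\xi_k$ on $Y'$ define a derivation $w=B(\xi)$ of $L=\mathbf C(Y)$ over $\mathbf C(Y')$.

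**Proposition 4.2.** *For every $g\in L$, the series $\exp(\tau w)g=\sum_j w^j(g)\,\tau^j/j!$ belongs to $L(\tau)$.*

*Proof*: We use Kronecker's criterion: a series $\sum c_j\tau^j$ over a field is rational if and only if the determinants
$$H_r=\det(c_{i+j+1})_{0\le i,j<r}$$
vanish for all large $r$.

We may assume that $g$ is regular on $Y$. Let $W$ be the irreducible variety of pairs $(y,e)$, with $y\in Y$ and $e\in(T_{q(y)}Y')^k$. Put $c_j(y,e)=(w_e^jg)(y)/j!$. Then $H_r$ is a regular function on $W$, homogeneous of degree $r^2$ in $e_1$. Let $D$ be the polar divisor of $g\circ f$ on $X$, and $\delta$ its degree on the curves of $M$. We will prove that $H_r=0$ on $W$ for $r>\delta$. The proposition follows by taking $e=\xi(q(y))$.

*Step 1: a family of rational curves.* For $\gamma\in M$ we have $H^1(\gamma^*T_X(-2))=0$, so the map $\gamma\mapsto\gamma'(0)$ from $M$ to the total space of $T_X$ is a submersion. Let $(y,e)$ be a general point of $W$. We can then find $\gamma\in M$, with image in $X_F$, such that $f$ is defined and smooth at $\gamma(0)$, $f(\gamma(0))=y$, and $\gamma'(0)$ projects to $e_1$.

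Since $M$ is smooth and $\gamma^*T_X$ is globally generated, $\gamma$ extends to a holomorphic map
$$\varphi:\mathbf P^1\times\Delta^{k-1}\longrightarrow X_F\ ,$$
where $\Delta$ is a small disk, such that $\partial\varphi/\partial z_i(0)$ projects to $e_i$ for each $i$. Here $z=(z_1,\dots,z_k)$, and $z_1$ is a local coordinate on $\mathbf P^1$.

Let $S$ be the dense open set of points $z$ such that $f$ is defined and smooth at $\varphi(z)$. For $z\in S$, let $e(z)$ be the projection to $Y'$ of the $k$ partial derivatives of $\varphi$. For $\tau$ small, put
$$\Phi(z,\tau)=\exp(\tau w_{e(z)})\cdot f(\varphi(z))\ .$$
The Taylor coefficients in $\tau$ of $g\circ\Phi$ are the $c_j(f(\varphi(z)),e(z))$; denote their determinants by $H_r(z)$. Since $q\circ\Phi$ does not depend on $\tau$, the derivatives $\partial\Phi/\partial z_i$ still project to $e(z)$. Therefore
$$\frac{\partial\Phi}{\partial\tau}=B\Bigl(\frac{\partial\Phi}{\partial z_1},\dots,\frac{\partial\Phi}{\partial z_k}\Bigr)\ .\tag{$**$}$$

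*Step 2: the poles of $H_r$.* Let $z^0$ be any point of $\mathbf P^1\times\{0\}$, not necessarily in $S$. Choose a local quotient $\pi$ of $F$ near $\varphi(z^0)$, with values in an open set $V\subset\mathbf C^m$. The tensor $B$ is holomorphic on $V$. We can write $g\circ f=(h_1/h_0)\circ\pi$, where $h_0$ and $h_1$ are holomorphic on $V$ and $h_0\circ\pi$ is a local equation of $D$.

At a point where $f$ is smooth, $f$ and $\pi$ differ by a local isomorphism. So for $z\in S$ close to $z^0$ and $\tau$ small, $\Phi$ lifts to a map $\Psi$ with values in $V$. This map satisfies $(**)$, and $\Psi(z,0)=\pi(\varphi(z))$.

Equation $(**)$ expresses the Taylor coefficients in $\tau$ of $\Psi$ recursively as polynomials in the derivatives of $\pi\circ\varphi$, and in the derivatives of the coefficients of $B$ evaluated at $\pi(\varphi(z))$. They therefore extend holomorphically to a neighbourhood of $z^0$. The same holds for the coefficients of the series $a=h_0\circ\Psi$ and $b=h_1\circ\Psi$.

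Consider the determinant of the $2r$ elements
$$a,\ \tau a,\ \dots,\ \tau^{r-1}a,\qquad b,\ \tau b,\ \dots,\ \tau^{r-1}b$$
of $\mathbf C[\tau]/(\tau^{2r})$ in the monomial basis. It is holomorphic near $z^0$. Multiplication by $a$ has determinant $h_0(\pi(\varphi(z)))^{2r}$, and $b/a=g\circ\Phi$. So on $S$ this determinant is equal to
$$\pm\,h_0(\pi(\varphi(z)))^{2r}\,H_r(z)\ .$$

*Step 3: conclusion.* Restrict to $\mathbf P^1\times\{0\}$. By homogeneity, $H_r\,(dz_1)^{r^2}$ does not depend on the choice of the coordinate $z_1$. By Step 2 it is a holomorphic section of
$$K_{\mathbf P^1}^{\otimes r^2}\otimes\gamma^*\mathcal O_X(2rD)\ .$$
This line bundle has degree $2r(\delta-r)$, which is negative for $r>\delta$. Hence $H_r(y,e)=0$. ∎

Derivations with this property are studied in [D-L]. We include a proof of the fact we need.

**Lemma 4.3.** *Let $L$ be a field of characteristic $0$, and $w$ a non-zero derivation of $L$, with kernel $L^w$. Assume $\exp(\tau w)L\subset L(\tau)$. Then there is an element $s$, transcendental over $L^w$, such that $w(s)=1$ and $L=L^w(s)$.*

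*Proof*: Let $w$ act on $L((\tau))$ through the coefficients, and put $\partial=w-\partial/\partial\tau$. This derivation kills all the series $\exp(\tau w)g$.

Choose $g$ with $w(g)\ne0$, and write $\exp(\tau w)g=P/Q$, with $P,Q\in L[\tau]$ coprime and $Q$ monic. Replacing $g$ by $1/g$ if necessary, we may assume $Q=\tau^n+c\,\tau^{n-1}+\cdots$ with $n>0$. From $\partial(P/Q)=0$ we see that $Q$ divides $\partial Q$, which has smaller degree. So $\partial Q=0$, which gives $w(c)=n$. Put $s=c/n$. Since $w(s)\neq0$, it is transcendental over $L^w$.

Now $\sigma=\tau+s$ is killed by $\partial$, so $\partial$ acts on $L[\sigma]$ as $w$ on the coefficients. For any $g\in L$, write $\exp(\tau w)g=P(\sigma)/Q(\sigma)$ in lowest terms, with $Q$ monic. As above we get $\partial Q=0$, and then $\partial P=0$. Thus $P$ and $Q$ have their coefficients in $L^w$. Setting $\tau=0$ gives $g=P(s)/Q(s)$. ∎

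## 5. Proof of the theorems

(5.1) *Proof of Theorem B*

In the situation of 4.1, we claim that $L=\mathbf C(Y)$ is purely transcendental over $\mathbf C(Y')$. Choose derivations $w_1,\dots,w_r$ of the form $B(\xi)$, with $B\in\mathfrak z$, which span $T_{Y/Y'}$ generically. Their common kernel is $\mathbf C(Y')$, and they commute by 3.4 b).

By 4.2 and 4.3, $L$ is purely transcendental over $L^{w_1}$. The other $w_i$ preserve $L^{w_1}$. By Kronecker's criterion, the series $\exp(\tau w_i)g$, for $g\in L^{w_1}$, are still rational over that field. Our claim follows by induction.

Now start from $F_0=0$, and put $F_{j+1}=F_j'$ as long as $\mathfrak p(F_j)\ne0$. By 3.4 and 3.5 these are positive foliations, of increasing rank, all different from $T_X$. The sequence stops at a foliation $F_m$ with $\mathfrak p(F_m)=0$; no choice was involved. Let $Y_j$ be the quotient of $X$ by $F_j$, and $Y=Y_m$.

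We have $\dim Y>0$, and our claim gives assertion a). By 3.4 c), an element of $\mathfrak p(F_0)$ induces an element of $\mathfrak p(F_m)$, which is zero. It therefore takes its values in $F_m=T_{X/Y}$, which is assertion b). ∎

(5.2) *Proof of Theorem A*

The hypothesis means $\mathfrak p(F_0)\ne0$. We apply §4 to $F=0$, so that $L=\mathbf C(X)$ and $I=F_1$. Choose $B\in\mathfrak z$ and rational vector fields $\xi_i$ on $Y_1$ such that $w=B(\xi)\ne0$.

By 4.2 and 4.3 we have $L=L^w(s)$, with $w=\partial/\partial s$. Let $U$ be a smooth affine variety with function field $L^w$. We get a birational map
$$\psi:U\times\mathbf A^1\dashrightarrow X\ .$$
Its indeterminacy locus has codimension $\geq2$, hence does not dominate $U$. Shrinking $U$, we may assume that $\psi$ is a morphism, and that $K_U$ has a generator $\nu$.

Extend the derivations $\xi_i$ from $\mathbf C(Y_1)$ to $L^w$, then to $L$ by $\xi_i(s)=0$. They satisfy $[\xi_i,I]\subset I$. After shrinking $U$ again, they are regular on $U\times\mathbf A^1$.

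Let $R\subset U\times\mathbf A^1$ be a prime divisor which dominates $U$, and $\mathcal O\subset L$ its local ring. We will show that $\psi$ is not ramified along $R$. Choose étale coordinates $x_1,\dots,x_n$ on $X$ near the image of the generic point of $R$. Let $\nabla$ be the flat connection for which the frame $(\partial/\partial x_a)$ is horizontal. The Jacobian $J\in\mathcal O$ is defined by $dx_1\wedge\dots\wedge dx_n=J\,\nu\wedge ds$. Since $w$ preserves $\nu\wedge ds$, we have
$$\frac1J\,\frac{\partial J}{\partial s}=\mathrm{Tr}\,(\zeta\mapsto\nabla_\zeta w)\ ,$$
the trace being taken on the $L$-vector space of rational vector fields.

We claim that this trace lies in $\mathcal O$. Put $A_i(\zeta)=B(\xi_1,\dots,\zeta,\dots,\xi_k)$, with $\zeta$ in the $i$-th place. Then
$$\nabla_\zeta w=(\nabla_\zeta B)(\xi)+\sum_iA_i(\nabla_\zeta\xi_i)\ .$$
In our frame, $B$, $\nabla B$ and the $\xi_i$ have coefficients in $\mathcal O$. This takes care of the first term. Since $\xi_i$ preserves $\mathcal O$, it also shows that the matrices $A_i$ and $\nabla_{\xi_i}A_i$ have coefficients in $\mathcal O$.

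The endomorphism $\zeta\mapsto A_i(\nabla_\zeta\xi_i)$ takes its values in $I$, so it has the same trace as its restriction to $I$. For $\zeta\in I$, both $\zeta$ and $[\zeta,\xi_i]$ are killed by $A_i$. Hence
$$A_i(\nabla_\zeta\xi_i)=A_i(\nabla_{\xi_i}\zeta)=-(\nabla_{\xi_i}A_i)(\zeta)\ .$$
So the trace of this endomorphism is a sum of eigenvalues of a matrix with coefficients in $\mathcal O$. It is integral over $\mathcal O$ and lies in $L$, hence lies in $\mathcal O$. This proves the claim.

The divisor $R$ is defined by an irreducible polynomial in $L^w[s]$, which is separable. If $J$ vanished along $R$, the function $J^{-1}\partial J/\partial s$ would have a pole there. Thus no component of the ramification divisor of $\psi$ dominates $U$. After shrinking $U$ once more, $\psi$ is étale and birational, hence an open immersion by Zariski's main theorem. ∎
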